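\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SUB}{\mathrm{SUB}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\Large Submodular Maximization with Knapsack Constraints:\\ Lossless Rounding and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulik, Shachnai and Tamir showed that, for submodular maximization under $d$ knapsack constraints, an $\alpha$-approximation for the continuous relaxation can be converted into an $(\alpha-\eps)$-approximation for the discrete problem in time $n^{O(d/\eps^4)}$. They asked whether the loss of $\eps$ can be avoided when $\alpha<1$.

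We show that the answer depends on $d$. We treat the continuous algorithm as a black box that may be applied to simple modifications of the instance. For $d\le4$ we give a polynomial time conversion with \emph{no loss}, for monotone and non-monotone functions. For $d=5$ it takes quasi-polynomial time. For $d\ge6$ a lossless conversion needs $2^{n^{\Omega(1)}}$ oracle calls in general, and we obtain the ratio $\alpha-\eps$ in time
\[
2^{\tilde O(\eps^{-2(d-1)/(d+3)})}\cdot n^{O(d)} .
\]
The exponent $2(d-1)/(d+3)$ is optimal for every $d\ge6$. As a consequence, the optimal monotone and non-monotone ratios can be approached with a number of queries whose degree in $n$ does not depend on $\eps$.
\end{abstract}

\section{Introduction}

Let $U$ be a universe of $n$ elements. A function $f:2^U\to\R$ is \emph{submodular} if the marginal value $f(S+i)-f(S)$ of an element $i\notin S$ never increases as $S$ grows. It is \emph{monotone} if no marginal value is negative. Coverage functions and cut functions are the standard monotone and non-monotone examples.

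We study the problem $\SUB$. Its input is a value oracle for a non-negative submodular function $f$, a cost vector $c(i)\in\R_+^d$ for each $i\in U$, and a budget $L\in\R_+^d$, where $d$ is a constant. A set $S$ is feasible if $c(S)\le L$, and $\OPT$ is the largest value of a feasible set. The \emph{continuous relaxation} asks to maximize the multilinear extension $F(y)=\E_{X\sim y}f(X)$ over the \emph{knapsack polytope} $\{y\in[0,1]^U:\sum_iy_ic(i)\le L\}$. Here $X\sim y$ contains each $i$ independently with probability $y_i$.

For monotone $f$ and $d=1$, Sviridenko \cite{S04}, extending \cite{KMN99}, obtained the ratio $1-1/e$. No better ratio is possible with polynomially many queries \cite{NW78}. The continuous greedy algorithm \cite{V08,CCPV11} approaches this ratio for the relaxation with any number of constraints. The link between the two problems is the theorem of Kulik, Shachnai and Tamir \cite{KST11}: an $\alpha$-approximation for the relaxation yields an $(\alpha-\eps)$-approximation for $\SUB$. Their algorithm enumerates all sets of at most $\lceil d\eps^{-4}\rceil$ elements. They asked whether the ratio $\alpha$ itself can be reached when $\alpha<1$. They also suggested that the hardness of multidimensional knapsack may rule out much better running times.

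\subsection{Our Results}

We first describe how the continuous algorithm is accessed. A function is \emph{derived from} $f$ if it is non-negative and has the form
\begin{equation}\label{eq:derived}
\hat f(S)=\sum_j\lambda_j\,f\big(T\cup(S\setminus D_j)\big)+w(S)+w_0,\qquad S\subseteq U',
\end{equation}
where $T,D_j\subseteq U$, $U'\subseteq U\setminus T$, $\lambda_j\ge0$, $w\in\R_+^U$ and $w_0\in\R$. Such a function is submodular, and it is monotone if $f$ is. An \emph{$\alpha$-solver} receives a derived function, written as in \eqref{eq:derived}, and a knapsack polytope $P$ with any number of constraints. It returns $x\in P$ with $\E\hat F(x)\ge\alpha\max\{\hat f(S):\one_S\in P\}$. A \emph{conversion} is a randomized algorithm for $\SUB$ that may call the value oracle and the solver at unit cost. Its ratio is measured in expectation.

This asks more of the solver than \cite{KST11}, which applies it only to restrictions of $f$ under $d$ constraints. The requirement is met by any continuous algorithm that handles all non-negative (or all monotone) submodular functions over down-closed polytopes.

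Fix $\alpha\in(0,1)$, and let
\[
\beta=\begin{cases}1-\alpha&\text{if $f$ is monotone,}\\(1-\alpha)^2&\text{in general,}\end{cases}
\qquad\qquad\kappa_d=\frac{2(d-1)}{d+3}.
\]
We prove the following.
\begin{itemize}
\item For $d\le4$ there is a polynomial time conversion with ratio $\alpha$. For $d=5$ there is one with running time $n^{O(\log n)}$ (Theorem~\ref{thm:lossless}).
\item For $d\ge6$ there is a conversion with ratio $\alpha-\eps$ and running time $2^{O(\eps^{-\kappa_d}\log(1/\eps))}\,n^{\lceil d/\beta\rceil+O(1)}$ (Theorem~\ref{thm:general}).
\item For $d\ge6$ and $\alpha>1-1/e$, a conversion with ratio $\alpha$ needs $2^{n^{\Omega(1)}}$ calls. A conversion with ratio $\alpha-\eps$ and running time $C(\eps)n^{O(1)}$ has $C(\eps)\ge2^{\Omega(\eps^{-\kappa_d}/\log(1/\eps))}$. Both bounds are unconditional and hold already for monotone functions (Theorem~\ref{thm:lower}).
\end{itemize}
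In this model, the general question of \cite{KST11} is therefore settled for every $d\neq5$.

The main tool is a rounding theorem with an additive loss (Theorem~\ref{thm:round}). Suppose that marginal values are at most $M$ and that fractional solutions have size at most $k$. Then rounding loses $O(M\Lambda_d(k))$, where
\[
\Lambda_d(k)=\begin{cases}1&d\le4,\\ \log k&d=5,\\ k^{1/2-2/(d-1)}&d\ge6.\end{cases}
\]
For $d\ge6$ this is tight up to a factor $O(\sqrt{\log k})$ (Lemma~\ref{lem:gap}).

\subsection{Recent Developments}

The ratio for the non-monotone relaxation has risen to $0.401$ \cite{BF24}, then to $4/9$ \cite{AL26}, and then above $0.463$ \cite{AD26}. Chen, Gao, Lin, Sun and Zhang \cite{CGLSZ26} identified the optimal constant $\chi<0.471$. They obtain the ratio $\chi-\eps$ for $\SUB$, even deterministically, with $n^{O_{d,\eps}(1)}$ queries. Corollary~\ref{cor:ratios} reaches the same ratio, by a randomized algorithm, with $C(d,\eps)\,n^{4d+O(1)}$ queries.

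To our knowledge, all earlier conversions for $d\ge2$, including those in \cite{KST11,CVZ14,CGLSZ26}, have a degree in $n$ that grows with $1/\eps$. For $d=1$ and monotone $f$, Ene and Nguyen \cite{EN17} reach $1-1/e-\eps$ in nearly linear time for each fixed $\eps$.

Several of our ingredients have earlier sources. The rounding algorithm extends pipage rounding \cite{AS04,CCPV11} by a random walk of the kind used in discrepancy theory \cite{B10,LM12}. Charging the curvature of the objective to an entropy term appears in \cite{IR26}, for determinant maximization. The signs of the eigenvalues of the matrices in Claim~\ref{cl:spectral} were studied in \cite{CFJK13}. Paying for discarded elements by enumerated ones goes back to \cite{KMN99,S04} in the monotone case, and discarding the fractional entries of a basic solution to \cite{FC84}. Cost classes were turned into partition constraints in \cite{GNR16,CGLSZ26}. Our lower bound hides an optimal set in the manner of \cite{NW78,V13}.

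\section{Maximizing Submodular Functions}

\subsection{Preliminaries}

\paragraph{Notation:}
We assume that $d\ge2$, adding a trivial constraint if needed, and that every singleton is feasible. Let $B=n\max_{|S|\le1}f(S)$. Then $f\le B$ and $\OPT\ge B/n$, and we may assume $B>0$. The multilinear extension of a function $g$ is denoted by $G$, and $c(y)=\sum_iy_ic(i)$. For a polytope $P$, let $\dist_P(S)=\min_{z\in P}\|\one_S-z\|_1$.

Implicit constants may depend on $d$. In Theorem~\ref{thm:lossless} and Section~\ref{sec:lower} they may also depend on $\alpha$. The degrees of the polynomials in Sections~\ref{sec:round} and~\ref{sec:gain} are absolute constants. Real arithmetic has unit cost. To \emph{guess} an object means to try all possibilities and keep the best feasible result. Some standard facts are collected in Appendix~\ref{app}.

\paragraph{Overview:}
We guess a set $T$ of $h$ valuable elements of an optimal solution. All remaining marginal values are then at most $M=f(T)/h$. Section~\ref{sec:gain} shows that the solver can be made to return a point of value about $\alpha\OPT+\beta hM$. The surplus $\beta hM$ pays for the rounding, which is the subject of Section~\ref{sec:round}. For $d\le5$ this suffices. For larger $d$ we also guess the approximate costs of $O(\eps^{-\kappa_d})$ further elements, but not their identities.

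\subsection{A Rounding Theorem}\label{sec:round}

The next theorem makes no assumption on marginal values. Its output may be infeasible, and $M$ is the price charged per unit of infeasibility.

\begin{theorem}\label{thm:round}
Let $g:2^U\to[0,B]$ be submodular and let $M>0$. Let $P$ be a knapsack polytope with $d$ constraints, and let $k\ge2$ satisfy $\|y\|_1\le k$ for all $y\in P$. Given $x\in P$, one can find in time polynomial in $n$ and $B/M$ a random set $S$ with
\[
\E\big[g(S)-M\dist_P(S)\big]\ge G(x)-O\big(M\Lambda_d(k)\big).
\]
\end{theorem}

\begin{proof}
Scale so that $M=1$, assume $B\ge1$, and put $\eta=1/(n^3B)$ and $p=\eta/(nB)$. We maintain a set $I$ of \emph{live} coordinates and two points $y\in[0,1]^U$ and $z\in P$. The points agree on $I$, and $y$ is integral outside $I$. Initially $I=U$ and $y=z=x$.

Write $m=|I|$ and $v_i=y_i(1-y_i)$. Let $H$ be the $I\times I$ matrix
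\[
H_{ij}=\sqrt{v_iv_j}\;\partial_i\partial_jG(y).
\]
It is symmetric, its diagonal is zero, and by submodularity its entries are non-positive. For $X\sim y$, with indicators $X_i$, define $\varphi(X)=\sum_{r=1}^d\varphi_r(X)$ by
\[
\varphi_r(X)=\max_J\sum_{i\in J}(X_i-y_i).
\]
Here $J$ ranges over the prefixes of $I$ sorted by decreasing $c_r$, including the empty prefix.

\medskip\noindent{\bf Rounding Algorithm.} In each iteration, perform the first rule that applies.
\begin{enumerate}
\item If $m\le2d$, return a sample $X\sim y$.
\item If some live $y_i$ lies outside $[\eta,1-\eta]$, round it to the nearest integer and remove $i$ from $I$.
\item Estimate each live $\partial_iG(y)$ to within $1$. If some estimate is at least $2$ or at most $-2$, set that $y_i$ to $1$ or to $0$, respectively, and remove $i$ from $I$.
\item Compute an estimate $\tilde G$ of $G(y)$ to within $1$, and draw polynomially many samples $X\sim y$. If one of them has $g(X)-\varphi(X)\ge\tilde G-1$, return it.
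\item Using an estimate of $H$, find a unit vector $u\in\R^I$ that maximizes $u^{\top}Hu$, to within $1/n$, subject to $\sum_i\sqrt{v_i}\,u_i\,c(i)=0$. Add the vector $(\eta\sqrt{v_i}\,u_i)_{i\in I}$, multiplied by one uniformly random sign, to both $y$ and $z$.
\end{enumerate}
Rule 5 keeps $z$ in the cube and preserves $c(z)$, so the invariants hold. An iteration \emph{fails} if an estimate misses its accuracy, or if Rule 5 is reached although $\Pr[g(X)-\varphi(X)>G(y)]>p$. Polynomially many samples make the probability of failure smaller than any prescribed inverse polynomial.

\begin{claim}\label{cl:phi}
For $X\sim y$ we have $\dist_P(X)\le\|y-z\|_1+\varphi(X)$, and $(\E\varphi^2)^{1/2}\le2d\sqrt{\min(m,k)}$.
\end{claim}
\begin{proof}
Fix $r$. Remove $\varphi_r(X)$ units of mass from $\one_{X\cap I}$, starting from the largest $c_r$. Every prefix now has at most as much mass as it has in $y$. By summation by parts, the $c_r$-cost of the result is at most $\sum_{i\in I}y_ic_r(i)$. Take the coordinatewise minimum of these $d$ vectors and extend it by $z$ outside $I$. This gives a point of $P$ within the claimed distance.

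Doob's inequality gives $\E\varphi_r^2\le4\sum_{i\in I}v_i$. The last sum is at most $m$, and at most $\|z\|_1\le k$.
\end{proof}

Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $H$. We show first that $\lambda_1$ is small whenever sampling does not already succeed.

\begin{claim}\label{cl:top}
If Rule 5 is reached without failure, then $\lambda_1\le\sigma:=10d\sqrt{\min(m,k)}$.
\end{claim}
\begin{proof}
Let $Z_i=(X_i-y_i)/\sqrt{v_i}$, so that $H_{ij}=\E[g(X)Z_iZ_j]$ for $i\ne j$. For a unit vector $u$, put
\[
Z=\sum_iu_iZ_i,\qquad q=\sum_{i\ne j}u_iu_jZ_iZ_j=Z^2-\sum_iu_i^2Z_i^2 .
\]
Then $\E q=0$ and $\E q^2\le2$. With $Y=G(y)+\varphi(X)-g(X)$ we get
\[
u^{\top}Hu=\E[gq]=\E[\varphi q]-\E[YZ^2]+\sum_iu_i^2\,\E[YZ_i^2].
\]
The first term is at most $\sqrt2\,(\E\varphi^2)^{1/2}$. We have $Y\ge-B$ and $Z^2\le n/\eta$, and $\Pr[Y<0]\le p$. Hence $-\E[YZ^2]\le1$. Finally,
\[
\E[YZ_i^2]=\E Y+(1-2y_i)\big(\E[Y\mid X_i=1]-\E[Y\mid X_i=0]\big)\le\E\varphi+d+3,
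\]
because one coordinate changes $\varphi$ by at most $d$, and $|\partial_iG(y)|\le3$ when Rule 3 does not apply. Now use Claim~\ref{cl:phi}.
\end{proof}

\begin{claim}\label{cl:spectral}
Under the same assumption, $\lambda_{d+1}\ge-O\big(\sigma\,m^{-1-2/(d-1)}\big)$.
\end{claim}
\begin{proof}
Suppose that $\lambda:=-\lambda_{d+1}>0$. Since $H$ has trace zero and $m>2d$, we have $\lambda\le\sigma$. Let $N$ be the positive semidefinite part of $H+\lambda\,\mathrm{Id}$. It has rank at most $d$ and trace at most $2d\sigma$, and $N\succeq H+\lambda\,\mathrm{Id}$. Write $N_{ij}=\langle b_i,b_j\rangle$ with $b_i\in\R^d$. Then $|b_i|^2\ge\lambda>0$.

At least $m/2$ indices satisfy $|b_i|^2\le4d\sigma/m$. By a volume argument on the unit sphere of $\R^d$, two of them, $i$ and $j$, have directions $b_i/|b_i|$ and $b_j/|b_j|$ at distance $\theta=O(m^{-1/(d-1)})$. Let $u_i=1/|b_i|$ and $u_j=-1/|b_j|$, and let $u$ vanish elsewhere. Then $u^{\top}Hu=2H_{ij}u_iu_j\ge0$, so
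\[
\theta^2=u^{\top}Nu\ge\lambda|u|^2\ge\frac{\lambda m}{2d\sigma}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:steps}
For any $s$, the expected number of applications of Rule 5 with $m\le s$ is at most $2s/\eta^2$.
\end{claim}
\begin{proof}
Consider the sum of the binary entropies, in natural units, of the live coordinates. It lies in $[0,m]$, and Rules 2 and 3 do not increase it. The entropy function has second derivative $-1/(t(1-t))$, which is concave in $t$. Thus a symmetric step $\pm\delta$ from $y_i$ lowers the expected entropy by at least $\delta^2/(2v_i)$. Each application of Rule 5, failed or not, therefore lowers the expected sum by at least $\eta^2/2$.
\end{proof}

We now follow the potential $\Phi=G(y)-\|y-z\|_1$, which starts at $G(x)$. Consider first the iterations that do not fail. Rule 2 lowers $\Phi$ by at most $n\eta(B+1)\le2$ in total. Rule 3 does not lower it. A set returned by Rule 1 or Rule 4 satisfies $g(X)-\dist_P(X)\ge\Phi-2d$, in expectation in the first case and by Claim~\ref{cl:phi} in the second.

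Rule 5 does not change $y-z$. It optimizes over a subspace of codimension at most $d$, so $u^{\top}Hu\ge\lambda_{d+1}-1/n$ by the Courant--Fischer theorem. The third derivatives of $G$ are bounded by $4B$. Hence the expected change of $\Phi$ is at least
\[
\frac{\eta^2}{2}\,u^{\top}Hu-B\eta^3n^{3/2}\ge-\eta^2\cdot O\Big(\sqrt{\min(m,k)}\;m^{-1-2/(d-1)}+\frac1n\Big).
\]
Group the iterations by the ranges $s/2<m\le s$, for $s=1,2,4,\dots$. By Claim~\ref{cl:steps}, the total expected loss is at most
\[
O(1)+\sum_{s=1,2,4,\dots}O\Big(\sqrt{\min(s,k)}\;s^{-2/(d-1)}\Big)=O(\Lambda_d(k)).
\]

The expected number of iterations is at most $R=n+1+2n/\eta^2$. Both $\Phi$ and the final value lie in $[-n,B]$. If each iteration fails with probability at most $1/(R(B+n))$, failures cost at most $1$ in expectation. Finally, we stop after $\lceil R(B+n)\rceil$ iterations and return $\emptyset$. By Markov's inequality this costs at most $1$ more.
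\end{proof}

\subsection{Gaining from the Enumerated Elements}\label{sec:gain}

Let $g(S)=f(T\cup S)$. If $f$ is monotone, we can give the solver the function $g-g(\emptyset)$, and then no part of $g(\emptyset)$ is lost. In general this function takes negative values. It can be made non-negative by adding a linear function, as follows from \cite{E70}. It can also be made non-negative by deleting random elements. We show that one vector $w$ controls the cost of both repairs.

A \emph{deletion mixture} of $g$ is a function $S\mapsto\E\,g(S\setminus D)$, where $D$ is a random set. It is submodular and agrees with $g$ at $\emptyset$.

\begin{lemma}\label{lem:delete}
Let $g:2^U\to[0,B]$ be submodular, let $a=g(\emptyset)$, and let $0<\xi\le B$. In time polynomial in $n$ and $B/\xi$ one can find an explicit deletion mixture $g'$ and a vector $w\ge0$ such that, with probability at least $1-\xi/B$, the following hold for all $S$:
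\[
\begin{array}{ll}
\text{\rm(a)}\ \ w(U)\le a+\xi,\qquad&\text{\rm(b)}\ \ g'(S)\ge a-\xi,\\[2pt]
\text{\rm(c)}\ \ g(S)+w(S)\ge a-\xi,\qquad&\text{\rm(d)}\ \ g'(S)\ge g(S)-w(U\setminus S)-\xi.
\end{array}
\]
\end{lemma}

\begin{proof}
Put $\gamma=\xi/(2n)$, $\eta=\gamma/(2nB)$ and $\zeta=\eta\gamma\xi/(4B)$. Start with $g_0=g$. In step $t$, compute a minimizer $A$ of $g_t(S)+\gamma|S|$ by submodular minimization \cite{Sch00}. If $A=\emptyset$, stop and output $g'=g_t$ and $w=\sum_{s<t}w^s$. Otherwise set
\[
w^t_i=\eta\big(g_t(A-i)-g_t(A)\big)\ge\eta\gamma\quad\text{for }i\in A,\qquad w^t_i=0\quad\text{for }i\notin A,
\]
\[
\delta_t(S)=\eta\sum_{i\in A\cap S}\big(g_t(S-i)-g_t(S)\big).
\]
The function $g_t+\delta_t$ is a deletion mixture of $g$: with probability $\eta|A|$, also delete a uniformly random element of $A$. By Lemma~\ref{lem:sample}, we can sample an explicit mixture $g_{t+1}$ within $\zeta$ of it. We allow at most $2B/(\eta\gamma)$ such steps, and take enough samples that all of them succeed with probability at least $1-\xi/B$. Assume that they do.

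(a) If $S\supseteq A$, submodularity gives $\delta_t(S)\ge w^t(U)$. Otherwise,
\[
g_t(S)\ge g_t(S\cup A)+g_t(S\cap A)-g_t(A)\ge\min g_t+\gamma,
\]
while $|\delta_t(S)|$ and $w^t(U)$ are at most $\eta nB=\gamma/2$. In both cases
\[
g_{t+1}(S)\ge\min g_t+w^t(U)-\zeta\ge\min g_t+\eta\gamma/2 .
\]
Since $0\le\min g_t\le a$, the process reaches $A=\emptyset$ within the allowed number of steps. The errors $\zeta$ add up to at most $\xi/2$, and (a) follows by summing.

(b) At termination $g'(S)+\gamma|S|\ge a$.

(c) Let $u_t(S)=g_t(S)+\gamma|S|+\sum_{s\ge t}w^s(S)$. Submodularity and the choice of $A$ give $u_t(S)\ge u_t(S\cap A)$. Submodularity also gives $\delta_t(S\cap A)\le w^t(S\cap A)$, so $u_t(S\cap A)\ge u_{t+1}(S\cap A)-\zeta$. The last function $u_t$ is at least $a$ everywhere. Hence $u_0\ge a-\xi/2$, which implies (c).

(d) Using submodularity twice, and then $g_t(A)\le a$,
\[
-\delta_t(S)\le\eta\big(g_t(S\cap A)-a\big)\le\eta\big(g_t(A)-a\big)+w^t(A\setminus S)\le w^t(U\setminus S).
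\]
Sum over $t$.
\end{proof}

For a set $O$, the linear repair is charged to $w(O)$ and the deletion to $w(U\setminus O)$. A suitable mixture of the two therefore has the same cost for every $O$.

\begin{lemma}\label{lem:gain}
Let $g(S)=f(T\cup S)$ on a universe $U'\subseteq U\setminus T$, let $P$ be any knapsack polytope, and let $0<\xi\le B$. Using an $\alpha$-solver, one can find in time polynomial in $n$, $B/\xi$ and the number of constraints a random $x\in P$ with
\[
\E\,G(x)\ge\alpha\max_{\one_S\in P}g(S)+\beta\,g(\emptyset)-O(\xi).
\]
\end{lemma}

\begin{proof}
For monotone $f$, apply the solver to $g-g(\emptyset)$. In general, let $O$ attain the maximum and let $a=g(\emptyset)$. Take $g'$ and $w$ from Lemma~\ref{lem:delete}, and define
\[
\hat g=(1-\alpha)g'+\alpha(g+w)-a+\xi .
\]
We test whether $\hat g\ge0$ by submodular minimization, and return $x=0$ if not. A failure of Lemma~\ref{lem:delete} costs $O(\xi)$ in expectation, so assume that (a)--(d) hold. By (b) and (c), $\hat g$ is derived from $f$. By (d),
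\[
\hat g(O)\ge g(O)-(1-\alpha)\,w(U'\setminus O)+\alpha\,w(O)-a .
\]
For each multiple $\omega$ of $\xi$ in $[0,B+2\xi]$, apply the solver to $\hat g$ over $P\cap\{y:\langle w,y\rangle\le\omega\}$. Let $y$ be its answer. With probability $\alpha$ put $x=y$. Otherwise draw $D$ from the distribution defining $g'$, and obtain $x$ from $y$ by zeroing the coordinates in $D$. If $w(O)\le\omega\le w(O)+\xi$, then
\begin{align*}
\E\,G(x)&=\E\big[\hat G(y)-\alpha\langle w,y\rangle\big]+a-\xi\ \ge\ \alpha\hat g(O)-\alpha\,w(O)+a-2\xi\\
&\ge\alpha g(O)+(1-\alpha)a-\alpha(1-\alpha)\,w(U')-2\xi\ \ge\ \alpha g(O)+(1-\alpha)^2a-3\xi,
\end{align*}
where the last step uses (a). Return the point $x$ with the largest estimated value of $G$. With enough samples this loses a further $O(\xi)$.
\end{proof}

\subsection{A Lossless Algorithm for Few Constraints}

Let $T$ be a feasible set of $h$ elements, and put $M=f(T)/h$. The \emph{residual instance} of $T$ has objective $g(S)=f(T\cup S)$, budget $L-c(T)$, and universe
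\[
U'=\{i\notin T:\ T+i\text{ is feasible and }f(T+i)-f(T)\le M\}.
\]
All marginal values of $g$ are at most $M$, and $g(\emptyset)=hM$.

\begin{lemma}\label{lem:enum}
If an optimal solution has more than $h$ elements, then for some $T$ the residual instance has optimum $\OPT$, and $M\ge\OPT/n\ge B/n^2$.
\end{lemma}
\begin{proof}
Order the optimal set $O$ greedily by marginal value, and let $T$ consist of its first $h$ elements. For $i\in O\setminus T$, the value $f(T+i)-f(T)$ is at most each of the first $h$ greedy marginal values. These sum to at most $f(T)$. Hence $O\setminus T\subseteq U'$, and $\OPT\le f(T)+(n-h)M=nM$.
\end{proof}

\noindent{\bf A Lossless Algorithm for $\SUB$}\\
{\bf Input:} A $\SUB$ instance, an $\alpha$-solver, and an integer $h$.
\begin{enumerate}
\item For every feasible $T$ with $|T|=h$ and $M\ge B/n^2$, let $P$ be the polytope of its residual instance.
\begin{enumerate}
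\item Find $x\in P$ by Lemma~\ref{lem:gain}, with $\xi=M$.
\item Round $x$ to a set $S$ by Theorem~\ref{thm:round}, with price $M$.
\item Find a feasible $S'\subseteq S$ by Lemma~\ref{lem:repair}(a), and record $T\cup S'$.
\end{enumerate}
\item Return the best of the recorded sets and the feasible sets of size at most $h$.
\end{enumerate}

\begin{theorem}\label{thm:lossless}
Let $\alpha<1$. Given an $\alpha$-solver for a non-negative submodular function, there is a randomized $\alpha$-approximation algorithm for $\SUB$. It runs in polynomial time if $d\le4$, and in time $n^{O(\log n)}$ if $d=5$.
\end{theorem}
\begin{proof}
The algorithm takes time $n^{h+O(1)}$. It is exact if an optimal solution has at most $h$ elements. Otherwise consider the set $T$ of Lemma~\ref{lem:enum}. With $k=n$ in Theorem~\ref{thm:round},
\[
\E\,g(S')\ge\E\big[g(S)-M\dist_P(S)\big]-dM\ge\alpha\OPT+\beta hM-O(M\Lambda_d(n)).
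\]
For a suitable $h=O(\Lambda_d(n)/\beta)$, this is at least $\alpha\OPT+M\ge(\alpha+1/n)\OPT$.
\end{proof}

\subsection{An Algorithm for Any Number of Constraints}

Now let $d\ge6$, let $0<\eps\le1/2$, and put $h=\lceil d/\beta\rceil$ and $K=\lceil\eps^{-\kappa_d}\rceil$. In a residual instance we scale every budget to $1$. (If a residual budget is zero, then so are all costs of $U'$ in that dimension, and we replace it by $1$.)

An element is \emph{big} if $\|c(i)\|_\infty>1/K$, and \emph{small} otherwise. The \emph{type} of a big element is its cost vector, with each entry rounded up to a multiple of $\eps/(dK)$. For $0\le\ell\le\log_2n$, \emph{level} $\ell$ is the set $U_\ell$ of elements with $2^{-\ell-1}/K<\|c(i)\|_\infty\le2^{-\ell}/K$. The small elements outside all levels have total cost at most $1/K\le\eps$ in each dimension.

\medskip\noindent{\bf A General Algorithm for $\SUB$}\\
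{\bf Input:} A $\SUB$ instance, an $\alpha$-solver, and $\eps$.
\begin{enumerate}
\item Record all feasible sets of size at most $h$. Guess the set $T$ of Lemma~\ref{lem:enum} and pass to its residual instance. Guess a number $W\in[2\OPT,4\OPT]$ of the form $2^jB/n$.
\item For each type $\tau$, guess the number $n_\tau$ of elements of that type in an optimal residual solution. Let $P$ be the polytope given by
\[
\sum_{i\text{ of type }\tau}y_i\le n_\tau\ \text{ for all }\tau,\qquad\sum_{i\text{ small}}y_ic(i)\le(1+\eps)\one-\sum_\tau n_\tau\tau .
\]
Skip the guess if $P$ is empty. Otherwise find $x\in P$ by Lemma~\ref{lem:gain}, with $\xi=\eps B/n$.
\item Round the big coordinates by Lemma~\ref{lem:pipage}, one type at a time. Round the small coordinates outside all levels independently.
\item Round the levels one at a time by Theorem~\ref{thm:round}. For level $\ell$, use the price $M_\ell=2^{-\ell}W/K$ and the polytope $P_\ell=\{y\in[0,1]^{U_\ell}:c(y)\le c(x|_{U_\ell})\}$. The objective is $G$ with all other coordinates fixed at their current values. It is replaced by a sampled approximation with error $M_\ell$ and failure probability $\min(1,M_\ell/B)$, as in Lemma~\ref{lem:sample}.
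\item Let $S$ be the resulting set. Find a feasible $S'\subseteq S$ by Lemma~\ref{lem:repair}(b), and record $T\cup S'$. After all guesses, return the best recorded set.
\end{enumerate}

\begin{theorem}\label{thm:general}
Let $\alpha<1$ and $d\ge6$. Given an $\alpha$-solver for a non-negative submodular function, there is a randomized $(\alpha-\eps)$-approximation algorithm for $\SUB$ with running time
\[
2^{O(\eps^{-\kappa_d}\log(1/\eps))}\cdot n^{\lceil d/\beta\rceil+O(1)},
\]
where the $O(1)$ is an absolute constant.
\end{theorem}

\begin{proof}
A feasible set has at most $dK$ big elements, and there are at most $(dK/\eps+2)^d$ types. So Step 2 makes $2^{O(K\log(K/\eps))}$ guesses. All ratios $B/M_\ell$ are polynomial in $n$ and $K$. This gives the running time.

We may assume that Lemma~\ref{lem:enum} applies. Consider the correct guesses. Rounding the costs of $dK$ elements adds at most $\eps$ in each dimension, so $P$ contains the optimal residual solution. Thus
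\[
\E\,G(x)\ge\alpha\OPT+\beta hM-O(\eps)\OPT .
\]
Step 3 loses nothing in expectation.

Every $y\in P_\ell$ satisfies $\|y\|_1\le4d\,2^\ell K$. Let $t_\ell=2^{-\ell}\dist_{P_\ell}(S\cap U_\ell)/K$. Then $c(S\cap U_\ell)\le c(x|_{U_\ell})+t_\ell\one$, and the price charged by Theorem~\ref{thm:round} at level $\ell$ is $Wt_\ell$. Since $\Lambda_d(k)/k=k^{-1/\kappa_d}$, summing over the levels gives
\[
\E\Big[g(S)-W\sum_\ell t_\ell\Big]\ge\E\,G(x)-\sum_\ell O\big(W(2^\ell K)^{-1/\kappa_d}\big)\ge\E\,G(x)-O(\eps)\OPT .
\]

We have $c(S)\le(1+t)\one$ for $t=2\eps+\sum_\ell t_\ell$. Lemma~\ref{lem:repair}(b) gives $g(S')\ge g(S)/(1+t)-dM$. As $g(S')\le\OPT$ and $dM\le f(T)\le\OPT$, it follows that $g(S)/(1+t)\le W$. Therefore $g(S')\ge g(S)-tW-dM$, and
\[
\E\,g(S')\ge\alpha\OPT+(\beta h-d)M-O(\eps)\OPT\ge(\alpha-O(\eps))\OPT .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

We apply these theorems to two known algorithms. For monotone functions, continuous greedy \cite{V08,CCPV11} is a $(1-1/e-\eps)$-solver whose running time is polynomial in the input size and $1/\eps$. For non-negative submodular functions under a matroid constraint, \cite[Corollary~3(ii)]{CGLSZ26} gives a randomized $(\chi-\eps)$-approximation with $O_\eps(n^5\log^2(2n))$ value queries.

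\begin{corollary}\label{cor:ratios}
In the value oracle model, $\SUB$ has randomized algorithms with the following guarantees.
\begin{enumerate}
\item For any $f$ and any $d$: ratio $\chi-\eps$, with $C(d,\eps)\,n^{4d+O(1)}$ queries.
\item For monotone $f$ and $d\ge6$: ratio $1-1/e-\eps$, in time $2^{O(\eps^{-\kappa_d}\log(1/\eps))}\,n^{3d+O(1)}$.
\item For monotone $f$ and $d\le4$: ratio $1-1/e$, in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, add trivial constraints so that $d\ge6$. The polytopes given to the solver in Theorem~\ref{thm:general} have a number of constraints that depends only on $d$ and $\eps$. So Lemma~\ref{lem:matroid} supplies the solver, and $\beta>1/4$ since $\chi<1/2$. In the second part $\beta\ge1/e$. For the third, take $\alpha=1-1/e-1/n$ and use the spare term $1/n$ in the proof of Theorem~\ref{thm:lossless}.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

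Throughout this section $d\ge6$ and $\alpha\in(1-1/e,1)$ are fixed, and $k$ is large. We first construct many feasible sets such that the midpoint of any two is worth more than every feasible set. We then hide extra value in one of them. The solver can meet its guarantee by returning midpoints, which disclose nothing about the hidden set.

\subsection{An Additive Integrality Gap}

\begin{lemma}\label{lem:gap}
There is an instance of $\SUB$ on the universe $[2k]$, with a monotone objective $\Psi$ and optimum $\Psi^*$, that has the following properties.
\begin{enumerate}
\item $\Psi(\emptyset)=0$, and all marginal values are at most $1$.
\item The entries of each cost vector sum to $2d-1$, and those of the budget sum to $(2d-1)k$.
\item There is a family $\cJ$ of at least $2^{k/3}$ optimal sets of size $k$ such that, for distinct $J,J'\in\cJ$ and $X\sim(\one_J+\one_{J'})/2$, we have $\E\Psi(X)\ge\Psi^*+b$. Here $b=\Theta\big(\Lambda_d(k)/\sqrt{\log k}\big)$.
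\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil(2k)^{1/(d-1)}\rceil$ and $\lambda=s^{-2}$. Choose distinct points $p_1,\dots,p_{2k}$ of the grid $\{1/s,2/s,\dots,1\}^{d-1}$, and put
\[
a_j=\Big(1+p_{j1},\ \dots,\ 1+p_{j,d-1},\ \ d-\sum_rp_{jr},\ \ 1+|p_j|^2\Big)\in[1,d]^{d+1}.
\]
The cost $c(j)$ consists of the first $d$ entries of $a_j$, which sum to $2d-1$. The constant $1$ and the point $p_j$ are fixed linear functions of these $d$ entries, and $|p_j|^2$ is a fixed linear function of $a_j$. Substituting these linear functions in
\[
\lambda\cdot1\cdot1+2\langle p_i,p_j\rangle-|p_i|^2\cdot1-1\cdot|p_j|^2
\]
gives a symmetric bilinear form $Q$ on $\R^{d+1}$ with bounded coefficients. It satisfies
\[
Q(a_j,a_j)=\lambda,\qquad Q(a_i,a_j)=\lambda-|p_i-p_j|^2\le0\quad(i\ne j).
\]
Moreover, $Q(u,u)=0$ whenever $u_1=\dots=u_d=0$.

The sums $a(J)=\sum_{j\in J}a_j$ take only polynomially many values. So some value $a^*$ is shared by $4^k/k^{O(1)}$ sets of size $k$. A Hamming ball of radius $k/2$ in $\{0,1\}^{2k}$ has at most $2^{1.63k}$ points. We can therefore choose greedily a family $\cJ$ of at least $2^{k/3}$ of these sets, with pairwise distance at least $k/2$. The budget consists of the first $d$ entries of $a^*$.

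Next we extend $Q$ from a neighborhood of the origin to a Lipschitz function. Fix a smooth function $\psi$ that equals $1$ on $[-2,2]^{d+1}$ and vanishes outside $[-3,3]^{d+1}$. Fix a smooth convex $\theta:\R\to\R_+$ with bounded derivative, such that $\theta=0$ on $[-1,1]$ and $\theta''(t)\ge1$ for $2\le|t|\le3$. For a large constant $C$, let
\[
\phi(u)=\psi(u)\,Q(u,u)-C\sum_{r=1}^{d+1}\theta(u_r).
\]
We claim that $a_i^{\top}\nabla^2\phi(u)\,a_j\le0$ for all $u$ and all $i\ne j$. The second term of $\phi$ never contributes a positive amount. The first contributes $2Q(a_i,a_j)\le0$ in the inner cube, zero outside the outer cube, and $O(1)$ in between. In the last region some $|u_r|$ lies in $[2,3]$, so the second term contributes at most $-C$. This proves the claim.

Let $R=2d\sqrt{k\ln k}$ and $\Gamma(J)=R\,\phi\big((a(J)-a^*)/R\big)$. By the claim, $\Gamma$ is submodular. It vanishes on $\cJ$. Its marginal values are $O(1)$ in absolute value, because $\phi$ is $O(1)$-Lipschitz. If $J$ is feasible, the first $d$ entries of $a^*-a(J)$ are non-negative and sum to $(2d-1)(k-|J|)$. Since $\phi\le0$ on the last coordinate axis, we get $\Gamma(J)\le O(k-|J|)$. Hence, for a large constant $C'$,
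\[
\Psi(J)=\frac{C'|J|+\Gamma(J)-\Gamma(\emptyset)}{2C'}
\]
has marginal values in $[0,1]$, and every member of $\cJ$ is optimal.

Finally let $X\sim(\one_J+\one_{J'})/2$. The vector $u=a(X)-a^*$ is a sum of the terms $\pm a_j/2$ over $j\in J\triangle J'$, with independent uniform signs. Thus $\E\,Q(u,u)=\lambda|J\triangle J'|/4\ge\lambda k/8$. By Hoeffding's inequality, $\|u\|_\infty\le R$ with probability $1-O(k^{-4})$, and then $\Gamma(X)=Q(u,u)/R$. Both quantities are always $O(k^2)$ in absolute value. So $\E\,\Gamma(X)\ge\lambda k/(8R)-O(k^{-2})$. As $\E|X|=k$, we may take $b=\lambda k/(20C'R)$.
\end{proof}

\subsection{Hiding an Optimal Solution}

Let $\rho=\alpha-1+1/e>0$. We need an elementary inequality.

\begin{claim}\label{cl:calc}
There is $\gamma>0$, depending only on $\alpha$, with the following property. Let $\tau\ge0$, and let $0\le\omega_i\le\min(\sigma_i,1)$ for $i=1,2$. Put
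\[
\sigma=\frac{\sigma_1+\sigma_2}{2},\qquad\eta_i=1-(1-\omega_i)e^{\omega_i-\sigma_i},\qquad\delta=\tau+\sum_{i=1}^2(\sigma_i+1-2\omega_i).
\]
Then
\[
\cE:=e^{-\tau}\Big(1-e^{-\sigma}-\alpha\,\frac{\eta_1+\eta_2}{2}\Big)+\rho\sigma\ \ge\ \gamma\min(\sigma,\delta).
\]
\end{claim}
\begin{proof}
Let $\cE_0$ and $\delta_0$ be the values at $\tau=0$. Since $\eta_i\le\min(\sigma_i,1)$,
\[
\cE_0\ge1-e^{-\sigma}+\rho\sigma-\alpha\min(\sigma,1).
\]
The right side is positive except at $\sigma\in\{0,1\}$. It is $\Omega(\sigma)$ both as $\sigma\to0$ and as $\sigma\to\infty$. At $\sigma=1$ we have $\cE_0=\alpha(1-(\eta_1+\eta_2)/2)$, which vanishes only if $\delta_0=0$. Near that point, with $\omega=(\omega_1+\omega_2)/2$,
\[
\cE_0=(1/e+\rho)(\sigma-\omega)+(1-2/e)(1-\omega)+O(\delta_0^2)=\Omega(\delta_0).
\]
Away from that point, compactness gives $\cE_0=\Omega(\sigma)$. So $\cE_0=\Omega(\min(\sigma,\delta_0))$ everywhere.

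In general $\cE=e^{-\tau}\cE_0+(1-e^{-\tau})\rho\sigma$. If $\tau\ge1$, the second term is $\Omega(\sigma)$. If $\tau<1$ and $\sigma\le1/2$, then $\delta_0\ge1$ and the first term is $\Omega(\sigma)$. In the remaining case the two terms are $\Omega(\min(\sigma,\delta_0))$ and $\Omega(\tau)$.
\end{proof}

We now define the instances. Set
\[
\mu=\min(\gamma/4,\rho/2),\qquad\Delta=\mu b-2,\qquad t=\lfloor\Delta/2\rfloor,\qquad\nu=\frac{\rho-\Delta/k}{1-\alpha}.
\]
Since $d\ge6$, we have $\Delta\to\infty$. Also $\Delta=o(k)$, so $\nu\ge\mu$.

The universe is $U=[2k]\times[N]$, where $N$ is chosen later. The element $(j,\ell)$ has cost $c(j)$, and the budget is that of Lemma~\ref{lem:gap}. Thus a feasible set has at most $k$ elements. Let $J(S)$ be the projection of $S$ to $[2k]$, and put
\[
\Pi(S)=\Psi(J(S))-\Psi^*|S|/k .
\]
Since $\Psi$ is monotone, $\Pi$ is submodular. Its marginal values lie in $[-1,1]$.

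A \emph{candidate} is a set $O=\{(j,\pi(j)):j\in J\}$, where $J\in\cJ$ and $\pi:[2k]\to[N]$. It is feasible, and $\Pi(O)=\Pi(\emptyset)=0$. Let $u(\omega)=e^{-\omega}$ for $\omega\le t/k$, and continue $u$ along its tangent for larger $\omega$. On $[0,1]$ the function $u$ is positive, convex, decreasing, and at most $e^{-\omega}$. Define
\[
V^O(S)=\min\Big\{k-1,\ k-k\,e^{-|S\setminus O|/k}\,u\big(|S\cap O|/k\big)\Big\},\qquad V^\circ(S)=\min\big\{k-1,\ k-k\,e^{-|S|/k}\big\},
\]
\[
f^O(S)=V^O(S)+\nu|S|+\mu\Pi(S),\qquad f^\circ(S)=V^\circ(S)+\nu|S|+\mu\Pi(S).
\]
A product of non-negative, convex, decreasing functions of two disjoint counts is decreasing and supermodular. Truncation preserves monotone submodularity. Hence $f^O$ and $f^\circ$ are non-negative, monotone and submodular, and $f^O\ge f^\circ$.

Say that $S$ \emph{reveals} $O$ if $|S|<k\ln k$ and $|S\cap O|>t$. If it does not, then $f^O(S)=f^\circ(S)$. Every feasible $S$ has $\nu|S|+\mu\Pi(S)\le\nu k$, and $V^O(O)\ge k-t$. Therefore the optimum of $f^O$ and any feasible set $S$ satisfy
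\begin{equation}\label{eq:values}
(1+\nu)k-t\le\OPT\le(1+\nu)k,\qquad f^\circ(S)\le(1-1/e+\nu)k=\alpha(1+\nu)k-\Delta .
\end{equation}

The next lemma shows that fractional solutions make up the deficit $\Delta$. We write $f_T(S)=f(T\cup S)-f(T)$.

\begin{lemma}\label{lem:two}
Let $O_1,O_2$ be candidates with the same $\pi$ and different $J$, and suppose that $T$ reveals neither. For any $S_1,S_2\subseteq U\setminus T$ and $X\sim(\one_{S_1}+\one_{S_2})/2$,
\[
\E f^\circ_T(X)\ge\frac\alpha2\Big(f^{O_1}_T(S_1)+f^{O_2}_T(S_2)\Big).
\]
\end{lemma}

\begin{proof}
Use the notation of Claim~\ref{cl:calc}, with $\tau=|T|/k$, $\sigma_i=|S_i|/k$ and $\omega_i=|S_i\cap O_i|/k$. Then $k\delta=|T|+\sum_i|S_i\triangle O_i|$.

First, $V^{O_i}_T(S_i)\le ke^{-\tau}\eta_i$. If $|T|\ge k\ln k$, the left side is zero. Otherwise $\omega'=|T\cap O_i|/k$ is at most $t/k$, and convexity gives $u(\omega'+\omega_i)\ge e^{-\omega'}(1-\omega_i)$. This proves the bound before truncation, and truncation can only reduce an increment.

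Second, truncation changes each marginal value of $V^\circ$ by at most $1/k$. The size $|X|$ has mean $k\sigma$ and variance at most $k\sigma$. The function $s\mapsto k(1-e^{-s/k})$ has second derivative at least $-1/k$ for $s\ge0$. Hence
\[
\E V^\circ_T(X)\ge ke^{-\tau}(1-e^{-\sigma})-2\sigma .
\]

Third, let $D=\E\Pi_T(X)-\frac\alpha2\sum_i\Pi_T(S_i)$. The bound on the marginal values gives $D\ge-2k\sigma$. It also shows that $\Pi(T)$ and both $\Pi(T\cup S_i)$ are at most $k\delta$. The extension of $\Pi$ is $1$-Lipschitz in the $\ell_1$ norm, and by Lemma~\ref{lem:gap} it is at least $b$ at $(\one_{O_1}+\one_{O_2})/2$. So $\E\Pi(T\cup X)\ge b-k\delta$, and $D\ge b-2k\delta$.

The linear terms contribute $(1-\alpha)\nu k\sigma=(\rho k-\Delta)\sigma$. The left side of the lemma therefore exceeds the right side by at least
\[
k\cE-(\Delta+2)\sigma+\mu D\ \ge\ \gamma k\min(\sigma,\delta)-\mu b\sigma+\mu D .
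\]
If $\sigma\le\delta$, this is at least $(\gamma k-\mu b-2\mu k)\sigma$. Otherwise we use $\sigma\le1+\delta$ and the second bound on $D$, and get at least $(\gamma k-\mu b-2\mu k)\delta$. Both are non-negative, since $b\le k$ and $\mu\le\gamma/4$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge6$ and $1-1/e<\alpha<1$. Consider conversions that work for every monotone submodular function and every $\alpha$-solver.
\begin{enumerate}
\item For all small $\eps$, a conversion with ratio $\alpha-\eps$ needs $2^{\Omega(\eps^{-\kappa_d}/\log(1/\eps))}$ oracle calls on instances with $n=2^{O(1/\eps)}$ elements.
\item A conversion with ratio $\alpha$ needs $2^{n^{\Omega(1)}}$ oracle calls, for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $J$ and $\pi$ independently and uniformly, and let the objective be $f^O$. A call to the solver specifies a polytope $P$ and the data in \eqref{eq:derived}. These data define a function $\hat f^O$ from $f^O$, and a function $\hat f^\circ\le\hat f^O$ from $f^\circ$. Let $x^\circ$ be a maximizer of $\hat F^\circ$ over $P$, chosen by a fixed rule, and let $m_O=\max_{\one_S\in P}\hat f^O(S)$. Our solver returns $x^\circ$ if $\hat F^\circ(x^\circ)\ge\alpha m_O$, and an optimal set for $\hat f^O$ otherwise. This is an $\alpha$-solver for $f^O$.

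Fix a call with $\hat f^\circ\ge0$. Say that it \emph{exposes} $O$ if its set $T$ does not reveal $O$ and yet $\hat F^\circ(x^\circ)<\alpha m_O$. We claim that for each $\pi$ at most one $J$ is exposed. Suppose that $O_1$ and $O_2$ are both exposed, and let $S_i$ attain $m_{O_i}$. Write
\[
\hat f(S)=\hat f(\emptyset)+w(S)+\sum_j\lambda_jf_T(S\setminus D_j).
\]
The constant $\hat f(\emptyset)$ is non-negative, and it is the same for $f^\circ$, $f^{O_1}$ and $f^{O_2}$. Apply Lemma~\ref{lem:two} to $S_1\setminus D_j$ and $S_2\setminus D_j$ for every $j$. We find that $x=(\one_{S_1}+\one_{S_2})/2\in P$ satisfies
\[
\hat F^\circ(x)\ge\frac\alpha2(m_{O_1}+m_{O_2})>\hat F^\circ(x^\circ),
\]
a contradiction. So the call exposes $O$ with probability at most $2^{-k/3}$. Also, by a union bound over its subsets of size $t$, a fixed set reveals $O$ with probability at most $(k\ln k/N)^t$. Let $p$ be the sum of these two bounds.

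Suppose that the conversion makes at most $q$ calls. Fix its random choices, and run it on $f^\circ$ with the solver that always answers $x^\circ$. This run does not depend on $O$. With probability at least $1-(q+1)p$, no call exposes $O$, and no queried set, set $T$ or output reveals $O$. In that case the run on $f^O$ is identical. By \eqref{eq:values}, its output then has value at most
\[
\alpha\OPT-\Delta/2\le(\alpha-2\eps_k)\OPT,\qquad\text{where}\quad\eps_k=\frac{\Delta}{4(1+\nu)k}=\Theta\Big(\frac{k^{-1/\kappa_d}}{\sqrt{\log k}}\Big).
\]
Thus the ratio $\alpha-\eps_k$ requires $q+1\ge\eps_k/p$.

For the first part take $k=\lfloor\eps^{-\kappa_d}/\ln(1/\eps)\rfloor$. Since $\kappa_d<2$, we have $\eps_k\ge\eps$ for small $\eps$. With $N=k^22^{\lceil k/t\rceil}$ we get $p=2^{-\Omega(k)}$ and $\log n=O(1/\eps_k)=O(1/\eps)$. For the second part take $N=k^2$. Then $n=2k^3$ and $p\le2^{-\Omega(t)}$, where $t=k^{\Omega(1)}$.
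\end{proof}

Since $\kappa_d>1$, a factor $n^{O(1)}=2^{O(1/\eps)}$ is negligible in the first part. Hence the exponent $\kappa_d$ in Theorem~\ref{thm:general} cannot be lowered, whatever fixed polynomial in $n$ is allowed.

\section{Discussion}

The price of passing from the relaxation to $\SUB$ is decided by two competing quantities. With $m$ fractional coordinates, the curvature of the objective may be of order $\sqrt m$. Among $m$ directions in $\R^d$, two are within squared distance $O(m^{-2/(d-1)})$. The two effects balance at $d=5$. For this value we do not know whether a lossless conversion can run in polynomial time. It would suffice to replace $\Lambda_5(k)=\log k$ by a constant.

Theorem~\ref{thm:lower} concerns black-box conversions with $\alpha>1-1/e$. It does not exclude a direct algorithm with ratio exactly $1-1/e$ for $d\ge6$.

The degree in $n$ must grow as $\alpha\to1$. For linear objectives, linear programming is an $\alpha$-solver for every $\alpha$. Under Gap-ETH, for large $d$ and $\delta$ below a small multiple of $1/\log d$, a $(1-\delta)$-approximation for $d$-dimensional knapsack needs a running time of degree $\Omega\big((d/\delta)/\log^2(d/\delta)\big)$ \cite{DKM24}. In that range our degree $d/(1-\alpha)$ for monotone functions is optimal up to logarithmic factors. We leave open the best degree for a given $\alpha$, and whether our conversions can be derandomized.

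\appendix
\section{Basic Properties of Submodular Functions}\label{app}

\begin{lemma}\label{lem:sample}
Let $g$ be the expectation of a random submodular function with values in $[0,B]$. The average of $O\big(1+(B/\zeta)^2(n+\log(1/\delta))\big)$ independent samples is submodular. With probability at least $1-\delta$, it is within $\zeta$ of $g$ on every set.
\end{lemma}
\begin{proof}
Apply Hoeffding's inequality and a union bound over the $2^n$ sets.
\end{proof}

\begin{lemma}[\cite{AS04,CCPV11}]\label{lem:pipage}
Let $g$ be submodular, and suppose that $\sum_{i\in A}x_i\le m$ for an integer $m$. The coordinates of $x$ in $A$ can be rounded at random so that at most $m$ of them equal $1$ and $\E\,G$ does not decrease.
\end{lemma}
\begin{proof}
While $A$ has two fractional coordinates, shift mass between them by a step of mean zero that makes one of them integral. The function $G$ is convex along such a line. Round the last fractional coordinate independently.
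\end{proof}

\begin{lemma}\label{lem:repair}
Let $g\ge0$ be submodular with marginal values at most $M$, where $M\ge0$. Let $P$ be a knapsack polytope with $d$ constraints and budget $L$. Given $S$, one can find in polynomial time a feasible $S'\subseteq S$ with either of the following guarantees.
\begin{enumerate}
\item[\rm(a)] $g(S')\ge g(S)-M(\dist_P(S)+d)$.
\item[\rm(b)] $g(S')\ge g(S)/(1+t)-dM$, for every $t\ge0$ with $c(S)\le(1+t)L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Maximize a linear function over $\{z\in P:z\le\one_S\}$. An optimal vertex $z$ has at most $d$ fractional entries. Let $S'=\{i:z_i=1\}$.

For (a) maximize $\|z\|_1$. The optimum is $|S|-\dist_P(S)$, so $|S\setminus S'|\le\dist_P(S)+d$.

For (b), order $S$ and let $p_i\le M$ be the marginal value of $i$ with respect to its predecessors. Maximize $\langle p,z\rangle$. By submodularity, and since $\one_S/(1+t)\in P$,
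\[
g(S')\ge g(\emptyset)+p(S')\ge g(\emptyset)+\frac{p(S)}{1+t}-dM\ge\frac{g(S)}{1+t}-dM.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:matroid}
Suppose that non-negative submodular maximization under a partition matroid has an $\alpha$-approximation with polynomially many queries. Then there is an $(\alpha-O(\eps))$-solver for polytopes with $m$ constraints that makes $C(m,\eps)\,n^{O(1)}$ queries. The degree does not depend on $m$ or $\eps$.
\end{lemma}
\begin{proof}
Let $g$ be the objective. Discard the infeasible singletons and the constraints with zero budget, and scale the other budgets to $1$. Put $\delta=\eps/n$. Split each element $i$ into $\lfloor\|c(i)\|_\infty/\delta\rfloor+1$ pieces of equal cost. Round the entries of each piece's cost up to multiples of $\eps\delta/(m+1)$. Equality of rounded costs partitions the pieces into at most $C=((m+1)/\eps+2)^m$ parts.

An optimal set has at most $(m+1)/\delta$ pieces, whose total rounded cost is at most $1+\eps$ in each dimension. Guess their number in each part, rounded up to a multiple of $n/C$, and use these numbers as capacities. The number of guesses depends only on $m$ and $\eps$. A piece costs at most $2\delta$, so for the correct guess every independent set costs at most $1+3\eps$.

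For a set $Y$ of pieces, let $y_i(Y)$ be the fraction of the pieces of $i$ that lie in $Y$. Choose a uniformly random piece $\pi(i)$ of each $i$, independently. Then $G(y(Y))=\E\,g(\{i:\pi(i)\in Y\})$, which is an expectation of non-negative submodular functions of $Y$. Approximate it by Lemma~\ref{lem:sample}, with error $\eps\max_{|S|\le1}g(S)$ and failure probability $\eps$. Run the matroid algorithm on the approximation, and turn its output $Y$ into the point $y(Y)/(1+3\eps)$. The scaling loses at most a factor $1+3\eps$, because $G$ is non-negative and concave along non-negative directions. Among the feasible points obtained, return the one with the largest estimated value.
\end{proof}

\end{document}
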